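\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Th}{Th}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\JAN}{\mathrm{JAN}}
\newcommand{\MD}{\mathscr{M}_{D}}
\newcommand{\MW}{\mathscr{M}_{D,w}}
\newcommand{\MP}[1]{\mathcal{#1}}
\newcommand{\cat}[2]{{#1}^{\frown}{#2}}

\title{Intuitionism and independent partial information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganchev, Shafer, Slaman, Sorbi and Soskova proved that the Dyment lattice and
the Dyment--Muchnik lattice have initial segments whose logic is the
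intuitionistic propositional calculus. We give a short proof in which one
explicit mass problem serves for both lattices. The only degree-theoretic
input is the existence of an independent sequence of functions, due to Kleene
and Post. We also give separate short proofs for the particular witnesses
used in the original argument.
\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov suggested reading intuitionistic logic as a calculus of problems.
Medvedev \cite{Medvedev} made this precise by representing a problem by its
set of solutions, a set of total functions called a \emph{mass problem}. One
problem reduces to another if a single algorithm turns solutions of the second
into solutions of the first. Muchnik \cite{Muchnik} allowed the algorithm to
depend on the solution. Both notions lead to Brouwer algebras, but these
validate $\neg\theta\lor\neg\neg\theta$, which is not a theorem of the
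intuitionistic propositional calculus $\IPC$.

The extra law can be removed by passing to an initial segment. Segments with
logic exactly $\IPC$ were found by Skvortsova \cite{Skvortsova} in the
Medvedev lattice, and by Sorbi and Terwijn \cite{ST} in the Muchnik lattice.
Both proofs use embeddings onto initial segments of the Turing degrees. Kuyper
\cite{KMuchnik,KMedvedev} replaced these embeddings by arguments of
Posner--Robinson type. His examples come from splitting classes in the Muchnik
lattice, and from computably independent sets in the Medvedev lattice.

Taking partial functions as solutions, and enumeration operators as
algorithms, one obtains the Dyment lattice $\MD$ \cite{Dyment} and its
nonuniform companion, the Dyment--Muchnik lattice $\MW$. Ganchev, Shafer,
Slaman, Sorbi and Soskova \cite{GSSSS} showed that each of these has an
initial segment with logic $\IPC$. For $\MD$ they adapt the proof of
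Skvortsova and Kuyper, which passes through canonical sets, free distributive
lattices, Medvedev's logic of finite problems and a Posner--Robinson theorem.
For $\MW$ they build a splitting class by iterating a forcing with generalized
enumeration operators along $\omega^2$.

\subsection{The results}

We prove the theorem of \cite{GSSSS} without any of this machinery. Given an
independent sequence $(g_t)$, call $s$ \emph{needed} for $\phi$ if $\phi$ is
not reducible to the join of the $g_t$ with $t\ne s$. Arrange the indices into
copies of all finite rooted posets. Our mass problem $\MP{Z}$, defined in
Section~\ref{sec:Z}, asks for a partial function together with a finite set of
indices that are needed for it and do not form a chain.

Sections~\ref{sec:D} and~\ref{sec:W} show that the segment below $\MP{Z}$ has
logic $\IPC$, in $\MD$ and in $\MW$ respectively. The reason is the same in
both cases. When the needed indices form a chain, its greatest element behaves
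as a node of a Kripke model, and joining with $g_t$ moves this node up to $t$.
Section~\ref{sec:full} deduces the logics of the full lattices.
Section~\ref{sec:more}, on which nothing else depends, recovers the more
specific statements through which the theorem is reached in \cite{GSSSS}.

Several ideas are borrowed. Passing from an initial segment to intervals
(Lemma~\ref{lem:criterion}) is Skvortsova's device, and finite posets are
placed side by side in \cite{ST}. Mass problems of the form
$\{f: f\nleq x\}$ are used by Sorbi \cite{Sorbi}, and antichains and
independent sets by Kuyper \cite{KMedvedev}. The proof of Lemma~\ref{lem:tag}
condenses an argument from \cite[Sublemma~1]{GSSSS}, whose Turing version is
in \cite{Skvortsova,Sorbi}. Sending a chain to its greatest element is the
nerve construction, applied to $\IPC$ by Bezhanishvili, Marra, McNeill and
Pedrini \cite[\S5]{BMMP}. Our contribution is to combine chains with needed
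indices, which lets us embed finite Kripke models directly.

\section{Background and notations}

\subsection{Computability theory}

We write $\MP{P}$ for the set of partial functions from $\omega$ to $\omega$,
and identify them with their graphs. Finite sets are identified with their
canonical indices. A c.e.\ set $W$ determines the \emph{enumeration operator}
\[
\Phi(A)=\{n: \langle n,D\rangle\in W \text{ for some finite } D\subseteq A\},
\]
and $\phi\le_e\psi$ means that $\phi=\Phi(\psi)$ for some such $\Phi$. On
total functions, $\le_e$ agrees with $\le_T$. The join $\phi\oplus\psi$ is a
least upper bound for $\le_e$. The function $\cat{n}{\phi}$ has value $n$ at
$0$ and value $\phi(k)$ at $k+1$; we call $n$ its \emph{tag}. An enumeration
operator can read, remove and computably rewrite tags.

For total functions $g_t$ and $I\subseteq\omega$, the function
$\bigoplus_{t\in I}g_t$ sends $\langle t,n\rangle$ to $g_t(n)$ if $t\in I$,
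and to $0$ otherwise. The sequence $(g_t)_{t\in\omega}$ is \emph{independent}
if $g_s\nleq_T\bigoplus_{t\ne s}g_t$ for all $s$. Independent sequences exist
\cite{KP}.

\subsection{Brouwer algebras and propositional logics}

A \emph{Brouwer algebra} $\mathscr{L}$ is a bounded distributive lattice in
which, for all $u,v$, there is a least $c$ with $u\lor c\ge v$, written
$u\to v$. Every interval $[a,b]$ of $\mathscr{L}$ is again a Brouwer algebra.
Conjunction, disjunction, implication and falsity are interpreted by $\lor$,
$\land$, $\to$ and $1$, and $\Th(\mathscr{L})$ is the set of formulas that
always take the value $0$. It contains $\IPC$, and is contained in the theory
of each subalgebra and each homomorphic image of $\mathscr{L}$.

The upwards closed subsets of a preorder $P$, under reverse inclusion, form a
Brouwer algebra $\Up(P)$. Its join is $\cap$, its meet is $\cup$, and
\[
V\to W=\{m\in P: \text{every $t\in V$ above or equal to $m$ lies in $W$}\}.
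\]
A poset is \emph{rooted} if it has a least element. A monotone map
$f\colon B\to P$ is a \emph{$p$-morphism} if, whenever $t\ge f(b)$, there is
$b'\ge b$ with $f(b')=t$. We use two textbook facts; see \cite{CZ}.

\begin{fact}\label{fact}
\begin{enumerate}
\item Every formula outside $\IPC$ fails in $\Up(P)$ for some finite rooted
poset $P$.
\item If $f$ is a $p$-morphism from $B$ onto $P$, then $V\mapsto f^{-1}(V)$
embeds the Brouwer algebra $\Up(P)$ in $\Up(B)$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:criterion}
Let $z$ be an element of a Brouwer algebra. Suppose that for each finite
rooted poset $P$ there is an $a$ such that $\Up(P)$ embeds in $[a,a\lor z]$ as
a Brouwer algebra. Then $\Th([0,z])=\IPC$.
\end{lemma}

\begin{proof}
The map $u\mapsto a\lor u$ is a homomorphism of bounded lattices from $[0,z]$
to $[a,a\lor z]$. It is onto, since $b=a\lor(b\land z)$ for
$b\in[a,a\lor z]$. It preserves $\to$, since for $c\ge a$,
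\[
(a\lor u)\lor c\ge a\lor v \iff u\lor c\ge v \iff c\ge a\lor(u\to v).
\]
Hence $\Th([0,z])\subseteq\Th(\Up(P))$ for every $P$, and
Fact~\ref{fact}(1) applies.
\end{proof}

\section{The two lattices and the mass problem $\MP{Z}$}\label{sec:Z}

From now on a \emph{mass problem} is a subset of $\MP{P}$. We write
$\MP{A}\le_D\MP{B}$ if some enumeration operator sends every member of
$\MP{B}$ to a member of $\MP{A}$. We write $\MP{A}\le_{D,w}\MP{B}$ if every
member of $\MP{B}$ is $\le_e$-above a member of $\MP{A}$. The degrees of these
preorders form the Brouwer algebras $\MD$ and $\MW$ (see \cite{Dyment} and
\cite[\S3]{GSSSS}). In both, the greatest element is given by $\emptyset$, and
join and meet by
\[
\MP{A}\oplus\MP{B}=\{\phi\oplus\psi:\phi\in\MP{A},\ \psi\in\MP{B}\},
\qquad
\MP{A}\land\MP{B}=\cat{0}{\MP{A}}\cup\cat{1}{\MP{B}}.
\]
We use the same symbol for a mass problem and for its degree. Taking upwards
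$\le_e$-closures identifies $\MW$ with $\Up(\MP{P},\le_e)$.

List all finite rooted posets effectively, and copy them onto consecutive
\emph{blocks} of natural numbers. Declaring numbers in different blocks
incomparable gives a computable partial order $\preceq$ on $\omega$. The word
\emph{chain} and the symbol $\max$ refer to $\preceq$. Every chain lies within
one block, and so is finite.

\begin{definition}
Fix an independent sequence $(g_t)$, and put $x_s=\bigoplus_{t\ne s}g_t$. Let
\begin{align*}
S(\phi)&=\{s:\phi\nleq_e x_s\},\\
\MP{N}_t&=\{\phi: t\in S(\phi)\},\\
\MP{Z}&=\{\cat{F}{\phi}: F\subseteq S(\phi),\ F\text{ is finite and not a chain}\}.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:S}
We have $S(\phi\oplus\psi)=S(\phi)\cup S(\psi)$ and $S(g_t)=\{t\}$. Moreover:
\begin{enumerate}
\item[(S1)] if $\phi\le_e\psi$, then $S(\phi)\subseteq S(\psi)$;
\item[(S2)] $S(x_s)=\omega\smallsetminus\{s\}$;
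\item[(S3)] if $S(\phi)\neq\emptyset$ and $s\in S(x_s\oplus\phi)$, then
$s\in S(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first equation holds because $\oplus$ is a least upper bound, the second
by independence, and (S1) by transitivity. Clearly $s\notin S(x_s)$, while
$t\in S(g_t)\subseteq S(x_s)$ for $t\ne s$. This is (S2), and (S3) follows
from (S2) and the first equation.
\end{proof}

The proviso $S(\phi)\ne\emptyset$ is superfluous here. We include it because
the next section uses only (S1)--(S3), and will be applied to a second choice
of $S$ and $(x_s)$ in Section~\ref{sec:more}.

\section{The Dyment lattice: an initial segment modeling $\IPC$}\label{sec:D}

\subsection{The computability-theoretic ingredient}

\begin{lemma}\label{lem:tag}
Let $\MP{N}$ be a nonempty upwards $\le_e$-closed mass problem, and let
$\MP{C}$ be any mass problem. Let $\Phi$ be an enumeration operator such that
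$\Phi(\psi\oplus\gamma)$ is a partial function defined at $0$ for all
$\psi\in\MP{N}$ and $\gamma\in\MP{C}$. Then the tag of
$\Phi(\psi\oplus\gamma)$ depends only on $\gamma$, and a single enumeration
operator produces it from $\gamma$.
\end{lemma}

\begin{proof}
Given $\gamma\in\MP{C}$, enumerate every $k$ such that
$\langle0,k\rangle\in\Phi(\alpha\oplus\gamma)$ for some finite partial
function $\alpha$. All the tags in question appear, so it suffices to show
that only one number appears. Suppose that $\alpha$ yields $k$ and $\beta$
yields $l$. As $\MP{N}$ is closed under finite changes, some $\psi\in\MP{N}$
is undefined on the domains of $\alpha$ and $\beta$, and both $\psi\cup\alpha$
and $\psi\cup\beta$ lie in $\MP{N}$. The partial functions
$\Phi((\psi\cup\alpha)\oplus\gamma)$ and $\Phi((\psi\cup\beta)\oplus\gamma)$
have tags $k$ and $l$. Both extend $\Phi(\psi\oplus\gamma)$, which is defined
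at $0$. So $k=l$.
\end{proof}

\subsection{The embedding}

Fix a block $P$, with root $r$. A chain containing $r$ is a subset of $P$.

\begin{definition}
Let $V\in\Up(P)$. A finite set $F\subseteq\omega$ with $r\in F$ is
\emph{$V$-good} if either $F$ is not a chain, or $F$ is a chain and
$\max F\in V$. Put
\[
H(V)=\{\cat{F}{\phi}: F\subseteq S(\phi),\ F\text{ is $V$-good}\}.
\]
\end{definition}

Being $V$-good is decidable, and is inherited by finite supersets.

\begin{lemma}\label{lem:lattice}
$H$ is a homomorphism of bounded lattices from $\Up(P)$ to the interval
$[\MP{N}_r,\MP{N}_r\oplus\MP{Z}]$ of $\MD$.
\end{lemma}

\begin{proof}
We have $H(V\cup W)=H(V)\cup H(W)$. This is equivalent to $H(V)\land H(W)$,
because the tag of a member tells us a side of the union to which it belongs.

Next, $H(V\cap W)\subseteq H(V)\cap H(W)$, so
$H(V)\oplus H(W)\le_D H(V\cap W)$. The opposite reduction is
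\[
(\cat{F}{\phi})\oplus(\cat{G}{\psi})\longmapsto
\cat{(F\cup G)}{(\phi\oplus\psi)}.
\]
Indeed, $F\cup G$ is good for both $V$ and $W$, hence for $V\cap W$, and
$F\cup G\subseteq S(\phi\oplus\psi)$ by (S1).

Finally, $H(P)\equiv_D\MP{N}_r$, by removing the tag or attaching the tag
$\{r\}$. Also $H(\emptyset)\equiv_D\MP{N}_r\oplus\MP{Z}$, by the maps
$\cat{F}{\phi}\mapsto\phi\oplus(\cat{F}{\phi})$ and
$\psi\oplus(\cat{F}{\phi})\mapsto\cat{(F\cup\{r\})}{(\psi\oplus\phi)}$.
\end{proof}

\begin{lemma}\label{lem:embedding}
$H$ embeds $\Up(P)$ in $[\MP{N}_r,\MP{N}_r\oplus\MP{Z}]$ as a Brouwer algebra.
\end{lemma}

\begin{proof}
Suppose that $H(W)\le_D H(V)\oplus\MP{C}$, and let $t\in V$. We first show
that from $\gamma\in\MP{C}$ one can uniformly obtain a $W$-good set $F_t$ such
that
\begin{equation}\label{eq:key}
F_t\subseteq S(x_s\oplus\gamma)\qquad\text{for all } s\notin\{r,t\}.
\end{equation}
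The class $\MP{N}=\MP{N}_r\cap\MP{N}_t$ is upwards closed by (S1), and
contains $x_s$ for all $s\notin\{r,t\}$ by (S2). Attaching the tag $\{r,t\}$
sends $\MP{N}$ into $H(V)$. So some enumeration operator $\Phi$ sends
$\MP{N}\oplus\MP{C}$ into $H(W)$. Let $F_t$ be the tag that
Lemma~\ref{lem:tag} produces from $\gamma$; it is $W$-good. For
$s\notin\{r,t\}$ we have $\Phi(x_s\oplus\gamma)=\cat{F_t}{\chi}$, where
$F_t\subseteq S(\chi)$ and $\chi\le_e x_s\oplus\gamma$. Now (S1) gives
\eqref{eq:key}.

\smallskip
\emph{$H$ is one-one.} Suppose that $H(W)\le_D H(V)$ and $t\in V$. Take
$\MP{C}=\{\gamma\}$ with $\gamma$ computable. Then
$s\notin S(x_s\oplus\gamma)$ for all $s$, so \eqref{eq:key} gives
$F_t\subseteq\{r,t\}$. Thus $\{r,t\}$ is $W$-good, that is, $t\in W$. Hence
$V\subseteq W$.

\smallskip
\emph{$H$ preserves $\to$.} Let $U=V\to W$. Since $V\cap U\subseteq W$,
Lemma~\ref{lem:lattice} gives $H(W)\le_D H(V)\oplus H(U)$. It remains to show
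that if $\MP{N}_r\le_D\MP{C}$ and $H(W)\le_D H(V)\oplus\MP{C}$, then
$H(U)\le_D\MP{C}$. Given $\gamma\in\MP{C}$, obtain the finitely many sets
$F_t$, $t\in V$, and put
\[
F=\{r\}\cup\bigcup_{t\in V}(F_t\smallsetminus\{t\}).
\]
We have $r\in S(\gamma)$ by (S1). If $s\in F_t\smallsetminus\{r,t\}$, then
$s\in S(\gamma)$ by \eqref{eq:key} and (S3). So $F\subseteq S(\gamma)$.

Suppose that $F$ is not $U$-good. Then $F$ is a chain and $\max F\notin U$, so
there is $t\in V\smallsetminus W$ with $t\succeq\max F$. The chain
$F\cup\{t\}$ has greatest element $t$, so it is not $W$-good. But it includes
the $W$-good set $F_t$, a contradiction. Therefore
$\gamma\mapsto\cat{F}{\gamma}$ witnesses $H(U)\le_D\MP{C}$.
\end{proof}

\begin{theorem}\label{thm:D}
$\Th([\mathbf{0},\MP{Z}]_{\MD})=\IPC$.
\end{theorem}

\begin{proof}
Every finite rooted poset is isomorphic to a block. Apply
Lemmas~\ref{lem:embedding} and~\ref{lem:criterion}.
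\end{proof}

\section{The Dyment--Muchnik lattice: an initial segment modeling $\IPC$}
\label{sec:W}

\begin{theorem}\label{thm:W}
$\Th([\mathbf{0},\MP{Z}]_{\MW})=\IPC$.
\end{theorem}

\begin{proof}
The upwards closure of $\MP{Z}$ is
$\MP{Z}^*=\{\phi: S(\phi)\text{ is not a chain}\}$. Fix a block $P$ with root
$r$, and let $\MP{B}=\MP{N}_r\smallsetminus\MP{Z}^*$. The interval
$[\MP{N}_r,\MP{N}_r\oplus\MP{Z}]$ of $\MW$ consists of the upwards closed
classes between $\MP{N}_r\cap\MP{Z}^*$ and $\MP{N}_r$. Intersecting with
$\MP{B}$ is therefore an isomorphism from this interval onto
$\Up(\MP{B},\le_e)$.

Define $f\colon\MP{B}\to P$ by $f(\phi)=\max S(\phi)$. This map is monotone by
(S1). If $t\succeq f(\phi)$, then $S(\phi\oplus g_t)=S(\phi)\cup\{t\}$ is a
chain, so $\phi\oplus g_t\in\MP{B}$ and $f(\phi\oplus g_t)=t$. Thus $f$ is a
$p$-morphism, and it is onto because $f(g_r)=r$. Apply Fact~\ref{fact}(2) and
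Lemma~\ref{lem:criterion}.
\end{proof}

\section{The logics of the full lattices}\label{sec:full}

Let $\JAN$ be $\IPC$ extended by the scheme $\neg\theta\lor\neg\neg\theta$.
Jankov \cite{Jankov} proved that $\JAN$ is the largest intermediate logic with
the same positive (negation-free) theorems as $\IPC$. The following deduction
is the usual one; compare \cite{ST,GSSSS}.

\begin{theorem}
$\Th(\MD)=\Th(\MW)=\JAN$.
\end{theorem}

\begin{proof}
In either lattice, $[\mathbf{0},\MP{Z}]$ is closed under $\lor$, $\land$ and
$\to$. A positive formula valid in the lattice is thus valid in this segment,
and lies in $\IPC$ by Theorem~\ref{thm:D} or~\ref{thm:W}. So the theory of the
lattice is contained in $\JAN$. Conversely, a join of two nonempty mass
problems is nonempty. Hence $\neg\MP{A}=\mathbf{1}$ for $\MP{A}\ne\emptyset$,
whereas $\neg\mathbf{1}=\mathbf{0}$. So one of $\neg\MP{A}$ and
$\neg\neg\MP{A}$ is always $\mathbf{0}$.
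\end{proof}

\section{More on witnesses}\label{sec:more}

The proof of the main theorem is complete. We now show that the particular
witnesses of \cite{GSSSS} can also be handled briefly.

\subsection{Kuyper's mass problem}

The witness for $\MD$ in \cite[\S4.3]{GSSSS}, taken from \cite{KMedvedev}, is
\[
\MP{K}=\{\cat{j}{\phi}: j\in\omega,\ g_j\le_e\phi\},
\]
where $(g_j)$ is any independent sequence. To apply Section~\ref{sec:D} to it
we need a weak form of the relativized theorem of Posner and Robinson
\cite[Theorem~3]{PR}. We include a proof, which uses their coding method.

\begin{lemma}\label{lem:PR}
Let $p,q,k_0,k_1,\ldots$ be total functions, with none of $q,k_0,k_1,\ldots$
computable in $p$. Then there is a total $x\ge_T p$ such that $q\nleq_T x$ and
$q\le_T x\oplus k_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $K_j\subseteq\omega$ be the graph of $k_j$, and $K_j^c$ its complement. We
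claim that every $p$-c.e.\ set $W\subseteq\omega^n$ that includes
$\prod_{j<n}K_j$ meets $\prod_{j<n}K_j^c$. This is trivial for $n=0$. Given
such a $W\subseteq\omega^{n+1}$, let $W'$ be the $p$-c.e.\ set of those
$\vec a\in\omega^n$ whose section $W_{\vec a}$ is not single-valued. If
$\vec a\in\prod_{j<n}K_j$, then $W_{\vec a}$ includes $K_n$, and does so
properly because $K_n$ is not $p$-c.e. As $k_n$ is total, $\vec a\in W'$. By
induction there is $\vec a\in W'\cap\prod_{j<n}K_j^c$. Its section is not
single-valued, so it meets $K_n^c$. This proves the claim.

Let $(\Psi_e)$ list the Turing functionals. We build $f=\bigcup_e\sigma_e$
from strings, starting with the empty one, and put $x=p\oplus f$. An
\emph{$e$-splitting} is a pair of strings $\tau,\tau'$ such that
$\Psi_e^{p\oplus\tau}$ and $\Psi_e^{p\oplus\tau'}$ converge to different
values at some argument. Let $W$ be the set of $\vec a\in\omega^e$ such that
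some $e$-splitting extends $\cat{\sigma_e}{\vec a}$. By the claim, one of two
cases applies.
\begin{enumerate}
\item Some $\vec a\in\prod_{j<e}K_j$ is not in $W$. Let
$\tau=\cat{\sigma_e}{\vec a}$.
\item Some $\vec a\in\prod_{j<e}K_j^c$ is in $W$. Take the first $e$-splitting
extending $\cat{\sigma_e}{\vec a}$ in a fixed $p$-computable search, and let
$\tau$ be a member of it whose output disagrees with $q$.
\end{enumerate}
Put $\sigma_{e+1}=\cat{\tau}{q(e)}$. In case (1), $\Psi_e^x$ is partial or
computable in $p$. So in both cases $\Psi_e^x\ne q$.

For $e>j$, the oracle $x\oplus k_j$ recovers $\sigma_{e+1}$ from $\sigma_e$ as
follows. It reads $\vec a$ from $f$, and determines the case by testing
whether $a_j\in K_j$. In case (2) it repeats the search, and sees which of the
two incompatible strings is an initial segment of $f$. It then knows $\tau$,
and the next value of $f$ is $q(e)$. Hence $q\le_T x\oplus k_j$.
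\end{proof}

\begin{theorem}
For every independent sequence $(g_j)$, we have
$\Th([\mathbf{0},\MP{K}]_{\MD})=\IPC$.
\end{theorem}

\begin{proof}
We make a new choice of $(x_s)$ and $S$, along the lines of \cite{KMedvedev}.
Let $(E_j)$ be a computable list, without repetitions, of the finite sets that
are not chains. For $s\ne t$, some $E_j$ contains $t$ and omits $s$. Put
$q=\bigoplus_{j\in\omega}g_j$ and $p_s=\bigoplus_{j:\,s\notin E_j}g_j$. By
independence, $p_s$ computes no $g_j$ with $s\in E_j$, and so does not compute
$q$. Lemma~\ref{lem:PR} gives total functions $x_s$ with
\[
q\nleq_T x_s,\qquad
g_j\le_T x_s\ \text{ if } s\notin E_j,\qquad
q\le_T x_s\oplus g_j\ \text{ if } s\in E_j.
\]
Let $\MP{X}=\{\phi:(\exists u)\,[x_u\le_e\phi]\}$. Put
$S(\phi)=\{s: q\le_e x_s\oplus\phi\}$ for $\phi\in\MP{X}$, and
$S(\phi)=\emptyset$ otherwise. Properties (S1) and (S3) are immediate, and
$s\notin S(x_s)$. For $t\ne s$, choose $E_j$ containing $t$ and omitting $s$.
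Then $q\le_T x_t\oplus g_j\le_T x_t\oplus x_s$. So (S2) holds too.

For $\phi\in\MP{X}$ we have
\[
E_j\subseteq S(\phi)\iff g_j\le_e\phi.
\]
The implication from right to left is clear. For the other, take
$x_u\le_e\phi$. If $u\notin E_j$, then $g_j\le_e x_u\le_e\phi$. If $u\in E_j$,
then $g_j\le_e q\le_e x_u\oplus\phi\equiv_e\phi$.

Define $\MP{N}_r$ and $\MP{Z}$ from the new $S$. Since
$\MP{N}_r\subseteq\MP{X}$, the maps
\[
\psi\oplus(\cat{j}{\phi})\mapsto\psi\oplus(\cat{E_j}{(\psi\oplus\phi)}),
\qquad
\psi\oplus(\cat{E_j}{\phi})\mapsto\psi\oplus(\cat{j}{\phi})
\]
show that $\MP{N}_r\oplus\MP{K}\equiv_D\MP{N}_r\oplus\MP{Z}$ for every root
$r$. Apply Lemmas~\ref{lem:embedding} and~\ref{lem:criterion}.
\end{proof}

\subsection{Splitting classes}

Following \cite{KMuchnik}, call a nonempty, countable, downwards
$\le_e$-closed class $\MP{J}$ a \emph{splitting class} if the following holds.
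Whenever $\phi\in\MP{J}$, and $\psi_1,\ldots,\psi_k\in\MP{J}$ are not
reducible to $\phi$, there is $\chi>_e\phi$ in $\MP{J}$ such that no
$\psi_i\oplus\chi$ lies in $\MP{J}$. The next theorem is proved in
\cite[\S5.2]{GSSSS} by an iterated forcing. A standard category argument is
enough.

\begin{theorem}
Let $\MP{I}$ and $\MP{G}$ be disjoint countable classes, with $\MP{I}$
nonempty and downwards $\le_e$-closed. Then some splitting class includes
$\MP{I}$ and is disjoint from $\MP{G}$.
\end{theorem}

\begin{proof}
If $\delta\nleq_e\phi$, then $\delta\nleq_e\phi\oplus f$ for comeager many
$f\in\omega^\omega$. Indeed, if $\{f:\Phi(\phi\oplus f)=\delta\}$ were dense
above a string $\sigma$, we would have
$\delta=\bigcup_{\tau\supseteq\sigma}\Phi(\phi\oplus\tau)\le_e\phi$.

Start from $\MP{I}_0=\MP{I}$ and $\MP{G}_0=\MP{G}$. At stage $n$ pick
$\phi\in\MP{I}_n$, arranging that every member of $\bigcup_n\MP{I}_n$ is
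picked infinitely often. Choose a total $f\notin\MP{I}_n$ such that
$\chi=\phi\oplus f$ bounds no member of $\MP{I}_n\cup\MP{G}_n$ that $\phi$
does not bound. Put
\[
\MP{I}_{n+1}=\MP{I}_n\cup\{\delta:\delta\le_e\chi\},\qquad
\MP{G}_{n+1}=\MP{G}_n\cup\{\psi\oplus\chi:\psi\in\MP{I}_n,\ \psi\nleq_e\phi\}.
\]
These countable classes remain disjoint. A member of $\MP{G}_n$ is not below
$\phi$, hence not below $\chi$. A new member $\psi\oplus\chi$ is outside
$\MP{I}_n$ because it bounds $f$, and is not below $\chi$ because it bounds
$\psi$.

So $\MP{J}=\bigcup_n\MP{I}_n$ is disjoint from $\bigcup_n\MP{G}_n$. Given
$\phi,\psi_1,\ldots,\psi_k$ as in the definition, take a stage $n$ at which
$\phi$ is picked and all $\psi_i$ lie in $\MP{I}_n$. The $\chi$ of that stage
is as required.
\end{proof}

\end{document}
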